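# Existence and Positivity of Golden-Rule Rates in Weakly Perturbed Integrable Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic theories of weakly broken integrability rest on a golden-rule integral over all times. For interacting models at non-zero density, its convergence has been an assumption. We analyze this integral without form factors, for every spin chain that conserves its energy current and every local perturbation. In every generalized Gibbs ensemble built from finitely many local charges, we prove that collisions which change the energy current have a well-defined rate, resolved in the transfer of all the charges. At infinite temperature the total relaxation rate of the energy current exists, and the exact dynamics follows it over a time window that diverges at weak coupling. For the XXZ chain we compute this rate at low magnon density and prove that it is generically non-zero there.

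A perturbation of strength $\lambda$ makes the conserved charges of an integrable system drift. Durnin, Bhaseen and Doyon [1] described this drift by a kinetic equation on the time scale $\lambda^{-2}$; see also [2,3]. Their collision term is the time integral of a correlation function of the unperturbed model, which they expanded in thermodynamic form factors. They showed that it vanishes for perturbations by currents, and called such perturbations nearly integrable. This family has since been enlarged and related to quasi-conserved charges [4,5].

Two basic questions have remained open for interacting models: whether the integral converges, and whether it can be shown to be non-zero. The form factor series is not controlled at non-zero density, and rates in the Heisenberg chain have been obtained numerically from finite systems [6,7]. Convergence is a real issue, since some one-dimensional golden-rule integrals diverge even for free fermions [8]. To our knowledge, the cases settled analytically are free models and perturbations whose rate vanishes.

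Here we address both questions in the thermodynamic limit. We use the lattice boost operator [9] as the conjugate operator in a positive-commutator argument of the type introduced by Kato and Mourre [10]. Proofs are given in the Supplemental Material (SM).

*Setup.*— Consider an infinite chain of finite-dimensional spins with
$$H=H_0+\lambda V,\qquad H_0=\sum_x h_x,\qquad V=\sum_x v_x ,$$
where the subscript denotes translation. The density $h$ has finite range. The density $v$ is Hermitian and almost local: for every $p$, it can be approximated to norm $O(r^{-p})$ by operators supported in $[-r,r]$. Define
$$B=\sum_x x\,h_x,\qquad Q_2=H_0,\qquad Q_{n+1}=i[Q_n,B].\tag{1}$$
The operator $J=Q_3$ is the energy current, and our only assumption on the model is $[H_0,J]=0$. It implies that all the $Q_n$ are translation invariant, have finite range and commute [11]. The XXZ, XYZ and $SU(N)$ Heisenberg chains are examples. We also allow an on-site charge $Q_0$ that commutes with every $h_x$, such as the magnon number.

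A generalized Gibbs ensemble (GGE) is the infinite-volume Gibbs state of
$$W=\beta_0Q_0+\sum_{n=2}^N\beta_nQ_n ,$$
with any finite $N$ and any real couplings. By *infinite temperature* we mean $W=\beta_0Q_0$, with $\beta_0$ arbitrary.

*Golden Rule.*— Fix $M\ge3$. The charges transferred by the perturbation are distributed according to the positive measure $m$ defined by
$$\sum_x\big\langle v\,e^{i\sum_n s_nQ_n}v_x\,e^{-i\sum_n s_nQ_n}\big\rangle^{\rm c}=\int e^{i\sum_n s_n\eta_n}\,dm ,$$
where $n=2,\dots,M$. Write $\varepsilon=\eta_2$ for the energy transfer and $\eta=(\eta_3,\dots,\eta_M)$.

We cut off time integrals with a smooth even function $g\ge0$ supported in $[-1,1]$. We require $g(0)=1$ and $\hat g\geq0$, where $\hat g(u)=\int g(t)e^{itu}dt$. The golden-rule sum with weight $F$ is
$$\Gamma_T[F]=\int F(\eta)\,T\hat g(T\varepsilon)\,dm,\tag{2}$$
and formally $T\hat g(T\varepsilon)\to2\pi\delta(\varepsilon)$. In this notation, the drift of the $i$th charge density in [1] is $\lambda^2\lim_T\Gamma_T[\eta_i]$. The Boltzmann matrix of [1] is $\mathcal B_{ij}=\lim_T\Gamma_T[\eta_i\eta_j]$. Locality alone gives only $\Gamma_T=O(T)$.

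*Collision Measure.*— A boost changes the energy transfer of a process at a rate set by $\eta_3$, and its momentum transfer at a rate set by $\varepsilon$. It therefore carries a process across the energy shell while staying tangent to the momentum shell. This prevents spectral weight from accumulating at $\varepsilon=0$, unless $\eta_3=0$.

**Theorem 1.** *In every GGE, for every $v$ and every $\delta>0$:*

*(a) $\Gamma_T[\eta_3^2]=O(T^\delta)$.*

*(b) There is a positive measure $\nu$ on $\{\eta_3\neq0\}$, independent of $g$, such that*
$$\lim_{T\to\infty}\Gamma_T[F]=\int F\,d\nu\tag{3}$$
*for every continuous $F$ with $|F|\le C|\eta_3|^5(1+|\eta|)^p$ for some $C,p$. For polynomial $F$ of this kind the error is $O(T^{-1/2+\delta})$, uniformly for couplings in compact sets.*

Thus $\lambda^2\nu(d\eta)$ is the golden-rule rate per site of collisions that transfer the charges $\eta$. It replaces the form factor sum of [1], with no truncation in the number of excitations. The condition on $F$ suppresses *grazing* collisions, meaning those with $\eta_3\to0$.

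*Boltzmann Matrix.*— Grazing collisions can be included in two situations. The first concerns the energy current and the Hamiltonian $H_0$ itself.

**Theorem 2.** *At infinite temperature, $\Gamma=\mathcal B_{33}$ exists, is finite and is independent of $g$, for every $v$. Moreover $|\Gamma_T[\eta_3^2]-\Gamma|\le CT^{-1/11}$.*

The second concerns all the charges and a typical member of the integrable hierarchy.

**Proposition 1.** *Take a GGE with $N\le M$ and a perturbation with $[v,Q_0]=0$. Replace $H_0$ by $H_0+\sum_{n=3}^M\mu_nQ_n$. For Lebesgue-almost every $\mu$, all the drifts and all the $\mathcal B_{ij}$ with $3\le i,j\le M$ exist and are finite.*

*Thermalizing Perturbations.*— We now take the XXZ chain,
$$h=S^x_0S^x_1+S^y_0S^y_1+\Delta S^z_0S^z_1,$$
at infinite temperature. Let $n_x=S^z_x+\frac12$, $Q_0=\sum_xn_x$ and $\rho=\langle n_x\rangle$. Call $v$ an *$n$-body* perturbation if it has finite range, commutes with $Q_0$, and annihilates all states with fewer than $n$ magnons. With $A=[J,v]$, the $n$-magnon golden rule is
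$$\Gamma^{(n)}_T=\sum_x\int dt\,g(t/T)\,{\rm tr}_n\big(A^\dagger e^{itH_0}A_xe^{-itH_0}\big),$$
where ${\rm tr}_n$ is the trace over $n$-magnon states.

**Theorem 3.** *(a) For an $n$-body perturbation, $\lim_{\rho\to0}\rho^{-n}\Gamma$ and $\lim_{T\to\infty}\Gamma_T^{(n)}$ exist and are equal.*

*(b) For $n=2$ and $\Delta\ne0$,*
$$\lim_{\rho\to0}\frac{\Gamma}{\rho^2}=4\Delta^2\int_0^\pi\!\!\int_0^\pi|\cos p-\cos p'|\,|V_{pp'}|^2\,dp\,dp'.\tag{4}$$
*Here $V_{pp'}$ is the matrix element of $V$ between two-magnon states of total momentum $\pi$, with wave functions $\sqrt{2/\pi}\,\sin p(r-1)$ in the separation $r\ge1$.*

*(c) For each $0<\rho<1$, the perturbation $v=(n_0-\rho)(n_1-\rho)(n_2-\rho)$ has $\Gamma>0$ for all sufficiently small $|\Delta|$.*

Part (a) justifies the leading term of a low-density expansion like that used in [1]. For the next-nearest-neighbour coupling $v=S^z_0S^z_2$, Eq. (4) gives
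$$\Gamma=\frac{1024}{45\pi^2}\,\Delta^2\rho^2\,\big(1+o(1)\big),\qquad\rho\to0.\tag{5}$$
More generally, (4) is positive for a finite sum $v=\sum_{r\ge1}U_rS^z_0S^z_r$ unless $U_r=0$ for all $r\ge2$. The exception is a change of $\Delta$, which preserves integrability.

On perturbations of a given range, $\Gamma$ is a non-negative quadratic form. In the regimes (b) and (c), the nearly-integrable perturbations therefore lie in a proper linear subspace, once the range includes these examples. When (4) is positive, we also show that $\nu\ne0$ in an open set of GGEs, including states at finite temperature.

*Exact Dynamics.*— The rate $\Gamma$ governs the evolution under the full Hamiltonian. Write $J=\sum_xj_x$ and
$$C_\lambda(t)={\rm Re}\sum_x\langle j\,e^{itH}j_xe^{-itH}\rangle^{\rm c}.$$

**Theorem 4.** *Consider any chain of the Setup at infinite temperature. Let $v$ have finite range, with $[v,Q_0]=0$ if $\beta_0\neq0$. As $t\to\infty$ with $\lambda t^3\to0$,*
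$$C_\lambda(0)-C_\lambda(t)=\tfrac12\lambda^2t\,\big(\Gamma+o(1)\big).\tag{6}$$

*Conclusions.*— We have constructed the collision kernel of weakly broken integrability for a class of interacting chains, and shown that it is non-zero in explicit cases. This complements the vanishing results of [1,4].

Three limitations remain. We have not proved that the dynamics follows the kinetic equation up to $t\sim\lambda^{-2}$. For $H_0$ itself, we have proved convergence with grazing collisions included only for the energy current at infinite temperature. Finally, the method uses the lattice boost, so it does not cover the field theories of [1].

---

# Supplemental Material

## I. Locality and Spectral Measures

Define
$$\mathcal L=[H_0,\cdot\,],\quad\mathcal J=[J,\cdot\,],\quad\mathcal K=[Q_4,\cdot\,],\quad\mathcal D=i[B,\cdot\,],\quad\tau_{t,s}=e^{it\mathcal L+is\mathcal J},$$
and $G_{ab}(x,t,s)=\langle a^\dagger\tau_{t,s}(b_x)\rangle^{\rm c}$. Operators $a,b,u$ are almost local. This class is preserved by the maps above and by the flows of all the $Q_n$ [12].

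Throughout, $T\ge1$. Constants may depend on the operators and test functions. For each $N$, they are uniform for couplings in compact sets. We write $O(T^{-\infty})$ for decay faster than every power.

We use two known facts about finite-range Gibbs states in one dimension.

- On a finite chain, the connected correlation of unit-norm operators on two intervals at distance $R$ is at most $Ce^{-\sqrt{R/\xi}}$. The constants are independent of the lengths of the chain and intervals [13]. Folding a ring about the centre of one arc gives the same bound on rings.
- The infinite-volume Gibbs state is unique, and imaginary-time evolution preserves locality up to exponentially decaying tails [14].

Clustering and the Lieb–Robinson bound [12] give a velocity $c$ such that, for all $p$,
$$|G_{ab}(x,t,s)|\le C_p(1+|x|)^{-p}\qquad\text{if }|x|\ge c(|t|+|s|).\tag{S1}$$

The boost does not preserve a general GGE, and the next lemma controls this effect. Let $W'=\sum_{n\ge2}\beta_nQ_{n+1}$, and let $\langle\cdot\rangle_\alpha$ be the GGE of $W+\alpha W'$, with $|\alpha|\le1$.

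**Lemma 1.** *If $X$ is supported on $\ell$ consecutive sites, then for all $p$*
$$|\partial_\alpha^p\langle X\rangle_\alpha|\le C_p\,\ell^{p/2}\|X\|,\qquad\langle\mathcal DX\rangle=\partial_\alpha\langle X\rangle_\alpha\big|_{\alpha=0}.\tag{S2}$$

*Proof.* Work on a ring of length $L$, where $W$ and $W'$ commute. Up to sign, the $p$th derivative is the joint cumulant of $p$ copies of $W'$ and $X$.

Expand $W'$ in its densities. If some density lies at distance $d$ from the support of $X$, the operators split into two groups separated by at least $d/p-O(1)$. By clustering, the terms with some $d>\ell$ sum to $O(\|X\|)$.

The remaining terms form the cumulant of $X$ with $p$ copies of $Z$, the centred sum of the densities over at most $3\ell$ sites. Every cumulant of $Z$ is $O(\ell)$ and the first vanishes, so $\langle Z^{2q}\rangle\le C_q\ell^q$. Expanding in moments and using $|\langle Z^qX\rangle|\le\langle Z^{2q}\rangle^{1/2}\|X\|$ gives the bound. It is uniform in $L$ for every $p$, so all derivatives converge as $L\to\infty$.

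For the identity, let $B_L$ be the boost with its discontinuity opposite to $X$. By (1), $i[W,B_L]=W'+Y$ up to a scalar, where $Y$ is supported near the discontinuity and $\|Y\|=O(L)$. Duhamel's formula gives
$$\langle i[B_L,X]\rangle=-\langle W'X\rangle^{\rm c}-\int_0^1du\,\langle e^{uW}Ye^{-uW}X\rangle^{\rm c}.$$
The correlations are connected because the left side vanishes for $X=1$. The last term tends to zero by the two facts above. ∎

The lemma extends to almost local $X$ by summing over successive local approximations.

For each momentum $k$, the form $\langle a,b\rangle_k=\sum_xe^{ikx}G_{ab}(x,0,0)$ is positive semidefinite and defines a Hilbert space; see [15] for $k=0$. The charges generate commuting unitary groups on it. Let $m^k_{ab}$ be their joint spectral measures, so that $m=m^0_{vv}$. Applying $[Q_n,\cdot\,]$ to either $a$ or $b$ multiplies the measure by $\eta_n$.

For $\psi\in C_c^\infty(\mathbb R)$, set
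$$I_T^k(\psi;a,b)=\sum_xe^{ikx}\!\int\! dt\,\psi(t/T)\,G_{ab}(x,t,0)=\int T\hat\psi(T\varepsilon)\,dm^k_{ab},$$
$$R_T(a)=\sup_k\int\frac{T\,dm^k_{aa}}{1+T^2\varepsilon^2}.$$
By (S1) and the Cauchy–Schwarz inequality,
$$R_T(a)\le CT,\qquad|I_T^k(\psi;a,b)|\le C\sqrt{R_T(a)R_T(b)}.\tag{S3}$$

There is also a bound in the other direction. The function $\hat g$ is bounded below by a positive constant on $[-1,1]$, and $(1+u^2)^{-1}\le C\sum_{l\ge0}4^{-l}\,\mathbf 1_{|u|\le2^l}$. Hence
$$R_T(a)\le C+C\max_{1\le2^l\le T}\ \sup_k\,I^k_{T/2^l}(g;a,a).\tag{S4}$$

Finally, $g(t/2)-g(t)=t\psi(t)$ for some $\psi\in C_c^\infty$, so
$$I^k_{2T}(g;a,b)-I^k_T(g;a,b)=I^k_T(t\psi;a,b).\tag{S5}$$
The difference of two cutoffs with the same value at $t=0$ also has the form $t\psi$.

## II. The Boost Identity

Equation (1) gives $[\mathcal D,\mathcal L]=-\mathcal J$ and $[\mathcal D,\mathcal J]=-\mathcal K$. Therefore
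$$\mathcal D\tau_{t,s}=\tau_{t,s}(\mathcal D-it\mathcal J-is\mathcal K),\qquad\mathcal D(b_x)=(\mathcal Db+ix\mathcal Lb)_x .$$
Apply (S2) to $a^\dagger\tau_{t,s}(b_x)$, use the Leibniz rule, and subtract the disconnected part. The result is
$$it\,G_{a,\mathcal Jb}+is\,G_{a,\mathcal Kb}=G_{\mathcal Da,b}+G_{a,\mathcal Db}+x\,\partial_tG_{ab}-\partial_\alpha G_{ab}\big|_{\alpha=0}.\tag{S6}$$
At infinite temperature $W'=0$, and the last term is absent.

**Lemma 2.** *For $\psi\in C_c^\infty$, uniformly in $k$,*
$$|I_T^k(t\psi;a,\mathcal Jb)|\le T^{-1}|I^k_T(\psi;\mathcal Da,b)|+CT^{-1/2}R_T(a)^{1/2}+E_T+O(T^{-\infty}),\tag{S7}$$
*where $E_T=0$ at infinite temperature. Suppose that $R_T(a)=O(T^\gamma)$ and $R_T(b)=O(T^{\gamma'})$ with $\gamma,\gamma'\ge0$, for every $N$ and uniformly on compact sets of couplings. Then $E_T=O(T^{(\gamma+\gamma'-1)/2+\delta})$ for every $\delta>0$.*

*Proof.* Take $\chi\in C_c^\infty$ equal to one on a large interval. By (S1), inserting or removing $\chi(x/T)$ in the sums below costs $O(T^{-\infty})$. Set $s=0$ in (S6), multiply by $T^{-1}\chi(x/T)e^{ikx}\psi(t/T)$, sum over $x$ and integrate over $t$.

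The left side becomes $iI_T^k(t\psi;a,\mathcal Jb)$. The first term on the right gives the first term of (S7). The second is at most $CT^{-1/2}R_T(a)^{1/2}$ by (S3).

In the third term, integrate by parts in $t$ and write $y\chi(y)=\int\varphi(z)e^{izy}dz$ with $\varphi$ a Schwartz function. Up to $O(T^{-\infty})$, the term becomes
$$-T^{-1}\int dz\,\varphi(z)\,I_T^{k+z/T}(\psi';a,b).$$
It obeys the same bound as the second.

The last term has modulus $E_T=|f'(0)|/T$, where
$$f(\alpha)=\sum_x\chi(x/T)e^{ikx}\int dt\,\psi(t/T)\,G_{ab}(x,t,0)$$
is evaluated in $\langle\cdot\rangle_\alpha$. These states are GGEs with $N+1$ in place of $N$, so (S3) gives $|f|\le CT^{(\gamma+\gamma')/2}$. The operators $a^\dagger\tau_{t,0}(b_x)$ that occur are localized on $O(T)$ sites, up to rapidly decaying tails. Lemma 1 therefore gives $|f^{(p)}|\le C_pT^{p/2+2}$.

For $0<\zeta\le1$, Taylor's theorem implies
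$$|f'(0)|\le C_p\big(\zeta^{-1}\sup|f|+\zeta^{p-1}\sup|f^{(p)}|\big).$$
Choose $\zeta=T^{-1/2-\delta}$. The second term is then $O(T^{5/2-(p-1)\delta})$, which is negligible for large $p$. ∎

## III. The Collision Measure

We prove Theorem 1. Take $a=\mathcal Ju$ and $b=u$ in (S7). Since $\mathcal D\mathcal Ju=\mathcal J\mathcal Du-\mathcal Ku$,
$$I_T^k(\psi;\mathcal D\mathcal Ju,u)=I_T^k(\psi;\mathcal Du,\mathcal Ju)-I_T^k(\psi;\mathcal Ku,u).$$
Using (S3), we obtain for every $u$
$$|I^k_T(t\psi;\mathcal Ju,\mathcal Ju)|\le CT^{-1/2}\big[R_T(\mathcal Ju)^{1/2}+R_T(\mathcal Ku)^{1/2}\big]+E_T+O(T^{-\infty}).\tag{S8}$$

Suppose that $R_T(\mathcal Ju)=O(T^\gamma)$ for every $N$, with $0\le\gamma\le1$. Lemma 2 with $\gamma'=1$ shows that (S8) is $O(T^{\gamma/2+\delta})$. Summing (S5) over dyadic scales and using (S4) gives $R_T(\mathcal Ju)=O(T^{\gamma/2+\delta})$, again for every $N$. Starting from $\gamma=1$ and iterating finitely many times yields
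$$R_T(\mathcal Ju)=O(T^\delta)\quad\text{for every }\delta>0\text{ and every }u.\tag{S9}$$
This proves (a).

Next take $a=\mathcal J^2u$ and $b=\mathcal Ju'$. Both satisfy (S9), so every term on the right of (S7) is $O(T^{-1/2+\delta})$. By (S5),
$$I_T^0(g;\mathcal J^2u,\mathcal J^2u')$$
converges at this rate to a limit independent of $g$.

Consider the positive measures $\eta_3^4\,T\hat g(T\varepsilon)\,dm$, projected onto the variable $\eta$. Their Fourier transforms converge pointwise, as we see by taking $u=v$ and $u'=e^{i\sum s_nQ_n}ve^{-i\sum s_nQ_n}$. All their moments converge, as we see by taking iterated commutators of $v$ with the charges.

These measures therefore converge weakly to a finite measure, with polynomials uniformly integrable. Define $\nu$ by dividing this limit by $\eta_3^4$ on $\{\eta_3\ne0\}$. For $F$ as in the theorem, $F/\eta_3^4$ is continuous, polynomially bounded and zero at $\eta_3=0$. This gives (3), and the rate for polynomial $F$ was obtained above. ∎

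## IV. Infinite Temperature

We prove Theorem 2. Now $E_T=0$, so the right side of (S8) is bounded. Equations (S5) and (S4) give
$$R_T(\mathcal Ju)\le C\log(2T)\quad\text{for every }u.\tag{S10}$$
To make (S8) summable over dyadic scales, we need a power saving for $R_T(\mathcal Kv)$.

Put $u=\mathcal Kv$ and let $1\le U\le S$. Take $a=u$ and $b=v$ in (S6), and test it against
$$e^{ikx}\,\frac{g(t/U)}{U}\ {\rm p.v.}\,\frac{g(s/S)}{s}.$$
The last factor has Fourier transform $i\int_0^{S\eta_3}\hat g$, which is uniformly bounded. The terms of (S6) contribute as follows.

- $isG_{uu}$ gives $iS\int\hat g(U\varepsilon)\hat g(S\eta_3)\,dm^k_{uu}$.
- $itG_{u,\mathcal Jv}$ gives $O(U)$.
- The two terms containing $\mathcal D$ give $O(1)$.
- $x\,\partial_tG_{uv}$ gives $O(S/U)$. To see this, insert $\chi(x/S)$, integrate by parts in $t$, and Fourier expand $y\chi(y)$ as in Lemma 2. The insertion costs $O(S^{-\infty})$ because both $G$ and $\partial_sG$ satisfy (S1).

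Choosing $U=\sqrt S$, we find uniformly in $k$
$$m^k_{uu}\big(|\varepsilon|\le S^{-1/2},\ |\eta_3|\le S^{-1}\big)\le CS^{-1/2}.$$
Split the integral defining $R_T(u)$ into this region, the region $|\varepsilon|>S^{-1/2}$, and the region $|\eta_3|>S^{-1}$. Then
$$\frac{R_T(u)}{T}\le CS^{-1/2}+\frac{CS}{T^2}+S^2\,\frac{R_T(\mathcal Ju)}{T}.$$
With $S=T^{2/5}$ and (S10), this gives $R_T(\mathcal Kv)\le CT^{4/5}\log(2T)$.

Inserting this into (S8), with $A=\mathcal Jv$, gives
$$|I^k_T(t\psi;A,A)|\le CT^{-1/11}\qquad\text{for all }\psi\in C_c^\infty.\tag{S11}$$
Summing (S5) proves Theorem 2. By (S4), it also shows that $R_T(A)$ is bounded. ∎

This proof uses only positivity, the linear identity (S6), and (S1) for finitely many operators. These are obtained from $v$ by applying $\mathcal L,\mathcal J,\mathcal K,\mathcal D$ a bounded number of times. Consequently, *if the constants in (S1) for these operators carry a common factor $\kappa$, so does the constant in Theorem 2.*

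## V. The XXZ Chain

We prove Theorem 3.

*Part (a).* An $n$-body operator $a$ supported on $\ell$ sites satisfies
$$\langle a^\dagger a\rangle\le\binom{\ell}{n}\rho^n\|a\|^2.$$
The $n$-body property is preserved by $\mathcal L,\mathcal J,\mathcal K,\mathcal D$. It is also preserved by the evolution $\tau_{t,s}$ with generators truncated to $[-r,r]$.

For large $|x|$, write $\tau_{t,s}(b)$ as its truncated evolution with $r\simeq|x|/2$, plus the differences of successive truncations. After translation by $x$, the first piece is uncorrelated with $a$, since the state is a product. The differences are $n$-body operators, and their norms are exponentially small in $r$ when $|x|\ge c(|t|+|s|)$. The Cauchy–Schwarz inequality gives (S1) with $\kappa=\rho^n$. For bounded $|x|$, it gives $|G_{ab}|\le C\rho^n$ directly. Hence
$$\rho^{-n}\,|\Gamma_T[\eta_3^2]-\Gamma|\le CT^{-1/11}$$
uniformly in $\rho$.

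At fixed $x,t$ we have $\rho^{-n}G_{AA}\to{\rm tr}_n(A^\dagger\tau_{t,0}A_x)$, because contributing configurations need at least $n$ magnons in the support of $A$. Dominated convergence gives $\rho^{-n}\Gamma_T[\eta_3^2]\to\Gamma_T^{(n)}$. The uniform bound allows the two limits to be exchanged.

*Part (b).* In Jordan–Wigner fermions,
$$J=\sum_x\Big[\tfrac i4(c_x^\dagger c_{x+2}-{\rm h.c.})+\tfrac{i\Delta}2(c_x^\dagger c_{x+1}-{\rm h.c.})(n_{x-1}+n_{x+2}-1)\Big].$$
Write two-magnon wave functions as $e^{i\theta(x_1+x_2)}f(r)$, with $r=x_2-x_1\ge1$ and $0\le\theta\le\pi$. Let $\Lambda$ be the nearest-neighbour hopping matrix on $r\ge1$. Let $P$ project on $r=1$, and put $\Lambda'=(1-P)\Lambda(1-P)$. Dropping a constant from the energy, $H_0$ and $J$ act as
$$H_\theta=\cos\theta\,\Lambda+\Delta P,\qquad J_\theta=\sin\theta\,\big[\Delta\Lambda'-\cos\theta\,(\Lambda^2-2)\big].$$
Direct multiplication shows that, for $\theta\neq\pi/2$,
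$$J_\theta=\tan\theta\,(\Delta H_\theta-H_\theta^2)+\sin2\theta.\tag{S12}$$

The perturbation acts as a finite matrix $V_\theta$, smooth in $\theta$. With $A_\theta=[J_\theta,V_\theta]$,
$$\Gamma_T^{(2)}=\int_0^\pi\frac{d\theta}\pi\,\Phi_T(\theta),\qquad\Phi_T=\int dt\,g(t/T)\,{\rm tr}\big(A_\theta^\dagger e^{itH_\theta}A_\theta e^{-itH_\theta}\big).$$
Clearly $|\Phi_T|\le CT$. By (S12), $A_\theta=\tan\theta\,[H_\theta,Y_\theta]$, where $Y_\theta=\Delta V_\theta-H_\theta V_\theta-V_\theta H_\theta$ is a finite matrix. Two integrations by parts give $|\Phi_T|\le C/(T\cos^2\theta)$. Setting $\theta=\pi/2+u/T$, we have
$$\Gamma_T^{(2)}=\frac1\pi\int du\,\frac{\Phi_T}{T},\qquad\frac{|\Phi_T|}{T}\le C\min(1,u^{-2}).$$

It remains to find the limit at fixed $u$. Put $t=T\sigma$, and note that $TH_\theta=T\Delta P-u\Lambda+o(1)$. In the interaction picture of $T\Delta P$, the matrix $\Lambda-\Lambda'$ oscillates with frequency $T\Delta$. One integration by parts then gives
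$$\|e^{i\sigma TH_\theta}-e^{i\sigma T\Delta P}e^{-i\sigma u\Lambda'}\|\to0$$
uniformly for $|\sigma|\le1$.

At $\theta=\pi/2$ we have $A_\theta=\Delta[\Lambda',V_\theta]$, whose $r=r'=1$ entry vanishes. Its entries between $r=1$ and $r\ge2$ drop out by the Riemann–Lebesgue lemma. On $r\ge2$, the functions $\sqrt{2/\pi}\sin p(r-1)$ diagonalize $\Lambda'$ with eigenvalues $2\cos p$. Writing $\xi=2\cos p-2\cos p'$, we get
$$\frac{\Phi_T}T\to\Delta^2\iint\xi^2\,|V_{pp'}|^2\,\hat g(u\xi)\,dp\,dp'.$$
Since $\int\hat g(u\xi)\,du=2\pi/|\xi|$, dominated convergence proves (4).

The right side of (4) vanishes only if the block of $V_{\pi/2}$ on $r\ge2$ vanishes. For Ising couplings we may replace $S_0^zS_r^z$ by $n_0n_r$, since the difference changes $V$ only by a constant and a multiple of $Q_0$. The block is then ${\rm diag}(U_2,U_3,\dots)$.

For $v=n_0n_2$ we have $V_{pp'}=\frac2\pi\sin p\sin p'$. Equation (5) follows from
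$$\int_{-1}^1\!\int_{-1}^1\sqrt{1-x^2}\sqrt{1-y^2}\,|x-y|\,dx\,dy=\frac{64}{45}.$$

Replacing $v$ by the two-body operator $\mathcal J^2v$ multiplies $V_{pp'}$ by $\Delta^2\xi^2$. If (4) is positive, it follows that $\int\eta_3^6\,d\nu>0$ at small $\rho$. By Theorem 1(b), this integral is a locally uniform limit of continuous functions of the couplings. It therefore stays positive in nearby GGEs.

*Part (c).* The constants in Theorem 2 are uniform for $|\Delta|\le1$, so $\Gamma$ is continuous in $\Delta$. It suffices to treat $\Delta=0$.

There the state is Gaussian and $v$ is a Wick monomial of degree six. The measure $m$ is the image of a positive multiple of
$$\prod_{i<l}|e^{ik_i}-e^{ik_l}|^2\,|e^{ik'_i}-e^{ik'_l}|^2$$
on the surface $\sum_{l=1}^3(k_l-k_l')=0$ mod $2\pi$, under the map
$$\varepsilon=\sum_l(\cos k_l-\cos k_l'),\qquad\eta_3=-\tfrac12\sum_l(\sin2k_l-\sin2k'_l).$$
Take $k=(\pi/6,\pi/3,-\pi/2)$ and $k'=-k$. At this point the density is positive, $\varepsilon=0$ and $\eta_3=-\sqrt3$. The gradient of $\varepsilon$ along the surface is non-zero. A neighbourhood of the point thus contributes a positive amount to $\Gamma$. ∎

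## VI. The Perturbed Evolution

We prove Theorem 4. Let $\|\cdot\|_0$ be the norm of the $k=0$ space. Write $\tau_t=\tau_{t,0}$, and let $\tau^\lambda_t$ be the evolution under $H$. Both preserve the state and this norm.

In this space $[H_0,j]=0$ and $[V,j]=-A$, so
$$\tau_t^\lambda j-j=-i\lambda\int_0^t\tau_s^\lambda A\,ds.$$
The operator $[V,\tau_sA]$ has norm $O(1+s)$ and is localized on $O(1+s)$ sites, up to exponential tails. In a product state this gives $\|[V,\tau_sA]\|_0\le C(1+s)^{3/2}$. By Duhamel's formula,
$$\Big\|\int_0^t(\tau^\lambda_sA-\tau_sA)\,ds\Big\|_0\le C|\lambda|\,t^{7/2}\qquad(t\ge1).\tag{S13}$$

Let $\mu_t$ be the distribution of $t\varepsilon$ under $t\,m^0_{AA}$. Boundedness of $R_T(A)$ gives $\mu_t([-r,r])\le Cr$ for $r\ge1$. Theorem 2 and (S11) give $\int\hat\psi\,d\mu_t\to\psi(0)\Gamma$ for every $\psi\in C_c^\infty$.

By approximation, $\int f\,d\mu_t\to\frac\Gamma{2\pi}\int f(u)\,du$ for every continuous $f$ that is $O(u^{-2})$ at infinity. Choosing $f(u)=4u^{-2}\sin^2(u/2)$ yields
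$$\Big\|\int_0^t\tau_sA\,ds\Big\|_0^2=t\,\big(\Gamma+o(1)\big).$$
Together with (S13) and $C_\lambda(0)-C_\lambda(t)=\frac12\|\tau^\lambda_tj-j\|_0^2$, this proves (6). ∎

## VII. Typical Hamiltonians

We prove Proposition 1. The energy transfer is now $\varepsilon=\eta_2+\mu\cdot\eta$. The measure $m$ does not depend on $\mu$ and has all moments.

Put $w=\sum_{n\ge2}\beta_n\eta_n$. The KMS condition says that reflecting $m$ through the origin multiplies it by $e^{-w}$. The weight $\eta_i$ in (2) can therefore be replaced by $\eta_i(1-e^{-w})\mathbf 1_{w>0}$. All the weights of interest then satisfy
$$|F|\le C|\eta|\,(|\eta|+|\eta_2|).$$
Treating positive and negative parts separately, we may assume $F\ge0$.

Fix $\mu_0>0$ and restrict to $|\mu|\le\mu_0$. In the region $|\eta_2|>2\mu_0|\eta|$ we have $|\varepsilon|\ge|\eta_2|/2$. This region contributes zero in the limit, by dominated convergence.

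Elsewhere $F\le C|\eta|^2$. Divide this region according to which component $r=|\eta_n|$ is largest, and fix all components of $\mu$ except $\mu_n$. Then $\varepsilon=\pm r(\mu_n-y)$ with $y$ independent of $\mu_n$. The contribution is
$$\int Tr\,\hat g\big(Tr(\mu_n-y)\big)\,d\sigma,\qquad d\sigma=F\,dm/r.$$
Let $\sigma_l$ be the part of $\sigma$ with $2^l\le r<2^{l+1}$. Its mass is at most $C2^{-|l|}$.

For each $l$ the integral converges for almost every $\mu_n$. Indeed, divide the range of $r$ into short intervals and freeze $r$ on each. Lebesgue's differentiation theorem gives convergence of the frozen integrals. The limiting error is bounded by a constant times the interval length times the density of $\sigma_l$ in $y$ at $\mu_n$.

The supremum over $T$ of the $l$th integral is bounded by a constant, independent of $l$, times the Hardy–Littlewood maximal function of the $y$-marginal of $\sigma_l$. That function exceeds $2^{-|l|/2}$ only on a set of measure $O(2^{-|l|/2})$. By the Borel–Cantelli lemma, the sum over $l$ is dominated for almost every $\mu_n$. Fubini's theorem completes the proof. ∎
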